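\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
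\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\cExt}{\mathcal{E}xt}
\newcommand{\cEnd}{\mathcal{E}nd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title[Hecke modifications of the Poincar\'e bundle]{Hecke modifications of the Poincar\'e bundle and the derived category of the moduli space of vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lee and Moon that the Poincar\'e bundle embeds the derived category of a curve into that of the moduli space of stable bundles with a fixed determinant. It covers every genus $g \ge 2$, every rank $r \ge 2$ and every coprime degree. On the stack of all bundles, one Hecke modification reduces the problem to the acyclicity of $\cO(-1)$ on a projective space, and a weight count shows that the unstable bundles contribute nothing. A Hecke modification on a cyclic cover of the curve also gives their nefness theorem. Neither argument uses parabolic wall-crossing or loop groups.
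\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Since the work of Narasimhan and Ramanan (\cite{NR75}), the Poincar\'e bundle has been the main tool for recovering a curve from its moduli spaces of vector bundles. This paper revisits two theorems of Lee and Moon on this bundle (\cite{LM21}), one on derived categories and one on positivity, and derives each of them from a single Hecke modification.

Fix a smooth projective curve $X$ of genus $g \ge 2$, an integer $r \ge 2$, and a line bundle $L$ on $X$ whose degree $d$ is prime to $r$. The stable bundles of rank $r$ and determinant $L$ are parametrized by a smooth Fano variety $\rM(r, L)$, whose Picard group has an ample generator $\Theta$ (\cite{Ram73}). Write $\cE$ for a Poincar\'e bundle on $X \times \rM(r, L)$ and $\cE_{x}$ for its restriction to $\{x\} \times \rM(r, L)$. We normalize it by requiring $\det \cE_{x} \cong \Theta^{\ell}$, where $0 < \ell < r$ is the inverse of $d$ modulo $r$.

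\subsection{Embedding of the derived category}

Our main purpose is to give a simple proof of the following statement.

\begin{theoremletter}[Lee-Moon]\label{thm:embedding}
The Fourier-Mukai transform $\Phi_{\cE} : \rD^{b}(X) \to \rD^{b}(\rM(r, L))$ is fully faithful for every $g \ge 2$.
\end{theoremletter}

The rank two case goes back to Narasimhan (\cite{Nar17, Nar18}) and, for a general curve, to Fonarev and Kuznetsov (\cite{FK18}). Belmans and Mukhopadhyay treated $d = 1$ in large genus (\cite{BM19}). The main theorem of \cite{LM21} is the case $g \ge r+3$ in any coprime degree, and the genus bound was removed in \cite{LM23a}.

\begin{remark}\label{rmk:earlier}
Two approaches are available in higher rank and arbitrary degree.
\begin{enumerate}
\item The proof in \cite{LM21} determines the wall-crossings and the effective cone of a moduli space of parabolic bundles, and applies the vanishing theorems of Kawamata-Viehweg and Le Potier. It takes the cohomology of $\cE_{x} \otimes \cE_{x}^{*}$ from \cite{NR75} and \cite[Section 3]{BM19}, where Hodge numbers of $\rM(r, L)$ are needed. In \cite{LM23a}, the birational geometry is combined with the theory of derived categories of GIT quotients.
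\item Xu and Yau (\cite{XY21}, mainly in rank two) and Lee and Moon (\cite{LM23b}, for $r \ge 3$) compute on the moduli stack and then restrict to the stable locus. They obtain embeddings of symmetric products of $X$ as well. Their computation on the stack rests on Teleman's Borel-Weil-Bott theorem (\cite{Tel98}), which comes from the representation theory of loop groups.
\end{enumerate}
\end{remark}

Our proof has the outline of (2), but an exact sequence of four vector bundles takes the place of the Borel-Weil-Bott theorem, and the restriction step is proved directly. Apart from basic facts on moduli of bundles and on local cohomology, we use only the Bondal-Orlov criterion and Kodaira vanishing for the structure sheaf of $\rM(r, L)$.

\subsection{Positivity}

In \cite{LM21}, the embedding is an application of a positivity theorem. We do not need positivity for Theorem \ref{thm:embedding}, but it has a short proof of its own. Call a vector bundle $V$ \emph{semiample} if $\cO_{\PP(V)}(1)$ is semiample.

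\begin{theoremletter}[Lee-Moon]\label{thm:nef}
For every $x \in X$, the bundles $\cE_{x}$ and $\cE_{x}^{*} \otimes \Theta$ are semiample, hence nef, and neither is ample.
\end{theoremletter}

In the terminology of \cite{LM21}, they are strictly nef. The other application in that paper, to ACM bundles, is not treated here.

\subsection{Sketch of proof}

\subsubsection{The embedding}

We must compute the cohomology of $\cE_{x} \otimes \cE_{y}^{*}$. Narasimhan's idea, extended in \cite[Section 6]{BM19}, is that $\cO_{\PP(\cE_{x})}(1) \otimes \cE_{y}^{*}$ restricts to $\cO(-1)^{\oplus r}$ on a general fiber of the Hecke correspondence when $x \ne y$. On moduli spaces, that correspondence is a projective bundle only over an open set, so one gets vanishing only in low degrees. On the stack of all bundles it is a projective bundle everywhere, a feature that Teleman and Woodward exploit for index computations in \cite[Section 3]{TW09}. We observe in Section \ref{sec:embedding} that on the stack the idea settles all degrees at once, and the case $x = y$ as well.

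To return to $\rM(r, L)$, we discard the unstable strata one at a time (Sections \ref{sec:stack} and \ref{sec:removing}). For a natural $\GG_{m}$-action, the normal bundle of a stratum has weight $r$ and rank at least two, while our bundle has weights at least $-r$. This forces the local cohomology to vanish. The method is Teleman's (\cite{Tel00}).

\subsubsection{The positivity}

For $d = 1$, a Hecke modification of a stable bundle is semistable, and $\cO_{\PP(\cE_{x})}(1)$ is the pull-back of a theta bundle (\cite[Proposition 3.3]{Nar17}, \cite[Section 5]{BM19}). In Section \ref{sec:nef} we show that both facts hold for every $d$ if the modification is made on a cyclic cover of degree $\ell$. Under the dictionary between parabolic and equivariant bundles (\cite{Bis97}), this cover corresponds to the first wall $1/\ell$ found in \cite{LM21}. The proof uses neither the dictionary nor the wall.

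\subsection*{Conventions}
\begin{itemize}
\item The base field is $\CC$, and curves are connected.
\item The slope of a nonzero bundle $E$ on a curve is $\mu(E) = \deg E/\rk E$.
\item $\PP(V)$ parametrizes rank one quotients of $V$.
\item Cohomology on an algebraic stack is taken in the smooth topology. A sheaf is \emph{acyclic} if all of its cohomology groups vanish, including $\rH^{0}$.
\end{itemize}

\section{The moduli stack and its strata}\label{sec:stack}

Let $\cM = \cM(r, L)$ be the stack of rank $r$ bundles $E$ on $X$ equipped with an isomorphism $\det E \cong L$, and let $\cU$ be the universal bundle on $X \times \cM$. The stack $\cM$ is smooth and locally of finite type, with affine diagonal. Its tangent space at $E$ is $\rH^{1}(X, \cEnd_{0}E)$, where $\cEnd_{0}$ denotes traceless endomorphisms.

The stable locus $\cM^{s}$ is a $\mu_{r}$-gerbe over $\rM(r, L)$, so pulling back a vector bundle from $\rM(r, L)$ to $\cM^{s}$ preserves its cohomology. The pull-back of $\cE$ differs from $\cU$ by a line bundle on $\cM^{s}$. Hence $\cE_{x} \otimes \cE_{y}^{*}$ pulls back to $\cU_{x} \otimes \cU_{y}^{*}$.

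Every bundle $E$ has a unique nonzero subsheaf $F$ for which $(\mu(F), \rk F)$ is lexicographically largest, the \emph{maximal destabilizing subbundle} (\cite[Section 1.3]{HL10}). It is semistable, $E/F$ is locally free, and all nonzero subsheaves of $E/F$ have slope less than $\mu(F)$. In particular, $\Hom(F, E/F) = 0$.

\begin{definition}\label{def:filtration}
List the pairs of integers $(s, e)$ with $0 < s < r$ and $e/s > d/r$ as $(s_{1}, e_{1}), (s_{2}, e_{2}), \cdots$, in increasing lexicographic order of $(e/s, s)$. For $n \ge 0$, let $\cM_{n} \subset \cM$ be the locus of bundles that have no subsheaf of rank $s_{m}$ and degree $e_{m}$ for any $m > n$.
\end{definition}

A subsheaf of positive rank contains subsheaves of the same rank and of every smaller degree, so it is enough to impose one such condition for each rank. Thus $\cM_{n}$ is open, by the properness of Quot schemes. It is of finite type because the slopes of subsheaves are bounded above on it (\cite[Theorem 3.3.7]{HL10}). We obtain an exhaustion
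\[
	\cM^{s} = \cM_{0} \subset \cM_{1} \subset \cM_{2} \subset \cdots \subset \cM.
\]

\begin{lemma}\label{lem:strata}
Let $n \ge 1$ and $(s, e) = (s_{n}, e_{n})$. Let $\cS_{n} \to \cM_{n}$ be the relative Quot scheme of exact sequences $0 \to F \to E \to G \to 0$ with $\rk F = s$ and $\deg F = e$. Then $\cS_{n}$ is a smooth closed substack of $\cM_{n}$ with complement $\cM_{n-1}$. The fiber of its normal bundle $N$ at $E$ is canonically $\rH^{1}(X, F^{*} \otimes G)$, and its codimension is
\[
	c_{n} = s(r-s)(g-1) + (re - sd) \ge 2.
\]
\end{lemma}

\begin{proof}
For $E \in \cM_{n}$, such an $F$ must be the maximal destabilizing subbundle. So it is unique, $G$ is locally free, and the relative tangent space $\Hom(F, G)$ is zero. The proper morphism $\cS_{n} \to \cM_{n}$ is therefore unramified and injective on geometric points, hence a closed immersion. Its complement is $\cM_{n-1}$ by definition.

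Deformations of the pair $F \subset E$ with fixed determinant are governed by the bundle $P$ of traceless endomorphisms preserving $F$. They are unobstructed since $\rH^{2}(X, P) = 0$, so $\cS_{n}$ is smooth with tangent space $\rH^{1}(X, P)$. The exact sequence
\[
	0 \to P \to \cEnd_{0}E \to F^{*} \otimes G \to 0
\]
identifies the normal space with $\rH^{1}(X, F^{*} \otimes G)$. As $\rH^{0}(X, F^{*} \otimes G) = 0$, Riemann-Roch gives the formula for $c_{n}$. Both of its terms are positive integers.
\end{proof}

\section{Removing the unstable strata}\label{sec:removing}

In this section we show that the cohomology groups we need can be computed on $\cM$. This is an instance of the quantization theorem (\cite{Tel00}; see also \cite[Section 1]{TW09} and \cite[Theorem 3.29]{Hal15}), and we prove it in full. The use of $[\bA^{1}/\GG_{m}]$ in Lemma \ref{lem:positive} follows Halpern-Leistner (\cite[Section 1.1]{Hal20}).

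\subsection{Weights}

We keep the notation of Lemma \ref{lem:strata}. If $E \in \cS_{n}$, then $F$ is also the maximal destabilizing subbundle of $F \oplus G$, so $F \oplus G \in \cS_{n}$. This point has the automorphisms
\[
	\lambda(z) = z^{s-r}\,\mathrm{id}_{F} \oplus z^{s}\,\mathrm{id}_{G}, \qquad z \in \GG_{m},
\]
which have determinant one.

\begin{definition}\label{def:weights}
The \emph{weights} of a vector bundle on $\cS_{n}$ are the weights of $\lambda$ on its fibers at all such points $F \oplus G$.
\end{definition}

\begin{example}\label{ex:weights}
The weights of $\cU_{x}$ are $s-r$ and $s$. So those of $\cU_{x} \otimes \cU_{y}^{*}$ are $-r$, $0$ and $r$. By Lemma \ref{lem:strata}, the only weight of $N$ is $r$.
\end{example}

\begin{lemma}\label{lem:positive}
A vector bundle $W$ on $\cS_{n}$ whose weights are all positive is acyclic.
\end{lemma}

\begin{proof}
We degenerate each $E$ to $F \oplus G$. Set $\cS = \cS_{n}$ and $\cT = \cS \times [\bA^{1}/\GG_{m}]$. A quasi-coherent sheaf on $\cT$ is a graded $\cO_{\cS}[t]$-module $B = \bigoplus B_{m}$, where $\deg t = 1$, and $\rH^{i}(\cT, B) = \rH^{i}(\cS, B_{0})$.

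Let $\cF \subset \cU$ be the universal subbundle on $X \times \cS$, and form the graded module
\[
	\widetilde{\cU} = t^{s-r}\cF[t] + t^{s}\,\cU[t] \subset \cU[t, t^{-1}].
\]
Splitting $\cF \subset \cU$ locally, we see that $\widetilde{\cU}$ is a vector bundle on $X \times \cT$ with determinant $(\det \cU)[t]$, and that $t^{s-r}\cF[t]$ is a subbundle. At $t = 1$ it is $\cU$. At $t = 0$ it is $\cF \oplus \cU/\cF$, with the summands in degrees $s-r$ and $s$. It therefore defines a morphism $h : \cT \to \cS$ whose restriction to $t = 1$ is the identity. So for $B = h^{*}W$, the map
\[
	h^{*} : \rH^{i}(\cS, W) \to \rH^{i}(\cT, B) = \rH^{i}(\cS, B_{0})
\]
is injective.

The fiber of $B/tB$ at $E$ is the fiber of $W$ at $F \oplus G$, graded by the weights of $\lambda$. These are positive, so $B_{m} = tB_{m-1}$ for all $m \le 0$. Since $B$ is coherent and $\cS$ is of finite type, $B_{m} = 0$ for $m \ll 0$. Hence $B_{0} = 0$.
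\end{proof}

\subsection{Comparison of cohomology}

We recall the local cohomology of a vector bundle $V$ on a smooth variety, along a closed subset $Z$ of codimension $c$. The sheaves $\cH^{j}_{Z}(V)$ vanish for $j < c$ (\cite[Theorem 3.8]{Har67}). If $Z$ is smooth of pure codimension $c$, with ideal $I$ and normal bundle $N$, they vanish for all $j \ne c$, and $\cH^{c}_{Z}(V)$ has an exhaustive increasing filtration with quotients
\begin{equation}\label{eqn:graded}
	V|_{Z} \otimes \det N \otimes \Sym^{k}N, \qquad k \ge 0.
\end{equation}
Indeed, $\cH^{j}_{Z}(V) = \varinjlim \cExt^{j}(\cO/I^{k}, V)$ (\cite[Theorem 2.8]{Har67}). By the Koszul resolution, $\cExt^{j}(I^{k}/I^{k+1}, V)$ is \eqref{eqn:graded} for $j = c$ and is zero otherwise. These identifications are canonical and commute with smooth pull-back, so they hold on smooth stacks.

\begin{proposition}\label{prop:restriction}
Let $V$ be a vector bundle on $\cM$ whose weights on every $\cS_{n}$ are at least $-r$. Then $\rH^{i}(\cM, V) \cong \rH^{i}(\cM^{s}, V)$ for all $i$.
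\end{proposition}

\begin{proof}
For $Z = \cS_{n} \subset \cM_{n}$, the weights of \eqref{eqn:graded} are at least $-r + rc_{n} + rk$, which is positive because $c_{n} \ge 2$. By Lemma \ref{lem:positive}, these bundles are acyclic. Cohomology on the finite type stack $\cM_{n}$ commutes with filtered colimits, so $\cH^{c_{n}}_{\cS_{n}}(V)$ is acyclic too. Thus $\rH^{i}_{\cS_{n}}(\cM_{n}, V) = 0$ for all $i$, and
\[
	\rH^{i}(\cM_{n}, V) \cong \rH^{i}(\cM_{n-1}, V) \cong \cdots \cong \rH^{i}(\cM^{s}, V).
\]
Now fix $i$. Since $c_{m} \to \infty$, the complement of $\cM_{n}$ in $\cM$ has codimension at least $i+2$ for large $n$. For such $n$ we have $\rH^{i}(\cM, V) \cong \rH^{i}(\cM_{n}, V)$.
\end{proof}

\begin{corollary}\label{cor:restriction}
\begin{enumerate}
\item For all $x, y \in X$ and all $i$,
\[
	\rH^{i}(\rM(r, L), \cE_{x} \otimes \cE_{y}^{*}) \cong \rH^{i}(\cM, \cU_{x} \otimes \cU_{y}^{*}).
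\]
\item $\rH^{0}(\cM, \cO) = \CC$, and $\rH^{i}(\cM, \cO) = 0$ for $i > 0$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Example \ref{ex:weights}, Proposition \ref{prop:restriction} applies to $\cU_{x} \otimes \cU_{y}^{*}$ and to $\cO$. Pass from the gerbe $\cM^{s}$ to $\rM(r, L)$, and for (2) use Kodaira vanishing on this Fano variety.
\end{proof}

\section{Hecke correspondence and embedding of the derived category}\label{sec:embedding}

\subsection{Reduction to cohomology}

We use the following standard test.

\begin{theorem}[Bondal-Orlov criterion, {\cite[Theorem 1.1]{BO95}}]\label{thm:BO}
A Fourier-Mukai transform $\Phi : \rD^{b}(Y) \to \rD^{b}(Y')$ between smooth projective varieties is fully faithful if and only if, for all closed points $x, y \in Y$:
\begin{enumerate}
\item $\Hom(\Phi(\cO_{x}), \Phi(\cO_{x})) = \CC$;
\item $\Ext^{i}(\Phi(\cO_{y}), \Phi(\cO_{x})) = 0$ unless $x = y$ and $0 \le i \le \dim Y$.
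\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:embedding}]
We have $\Phi_{\cE}(\cO_{x}) = \cE_{x}$, and Corollary \ref{cor:restriction} gives $\Ext^{i}(\cE_{y}, \cE_{x}) \cong \rH^{i}(\cM, \cU_{x} \otimes \cU_{y}^{*})$. So both conditions follow from Proposition \ref{prop:cohomology} below.
\end{proof}

\subsection{Cohomology on the stack}

Fix $x \in X$ and a local parameter $\zeta$ at $x$. Let $\pi : \cP = \PP(\cU_{x}) \to \cM$ be the projection, and let $\pi^{*}\cU_{x} \to Q$ be the tautological quotient. Set $\cM' = \cM(r, L(-x))$, with universal bundle $\cU'$. The next lemma is the classical Hecke correspondence (\cite[Section 4]{NR75}), with no stability condition imposed.

\begin{lemma}\label{lem:Hecke}
There is a morphism $\psi : \cP \to \cM'$ that identifies $\cP$ with the bundle of lines in $\cU'_{x}$, and $Q$ with the tautological line subbundle. We have $\psi^{*}\cU'_{y} \cong \pi^{*}\cU_{y}$ for $y \ne x$, and there is an exact sequence
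\begin{equation}\label{eqn:fourterm}
	0 \to Q \to \psi^{*}\cU'_{x} \to \pi^{*}\cU_{x} \to Q \to 0.
\end{equation}
\end{lemma}

\begin{proof}
Given a family of bundles $E$ with a rank one quotient $E_{x} \to Q$, let $K$ be the kernel of $E \to E_{x} \to Q$. It equals $E$ away from $x$. Locally near $x$, there is a frame $u_{1}, \cdots, u_{r}$ of $E$ such that $\zeta u_{1}, u_{2}, \cdots, u_{r}$ is a frame of $K$. So $K$ is a family of bundles with determinant $(\det E)(-x)$, and this defines $\psi$. The map $K_{x} \to E_{x}$ has cokernel $Q$, and its kernel is the line subbundle $\zeta E/\zeta K \cong E/K = Q$. This gives \eqref{eqn:fourterm}.

Conversely, given a family $K$ and a line subbundle $Q \subset K_{x}$, let $E \subset K(x)$ consist of the sections $u$ such that the value of $\zeta u$ at $x$ lies in $Q$. The same frames show that the two constructions are mutually inverse.
\end{proof}

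\begin{proposition}\label{prop:cohomology}
For $x, y \in X$,
\[
	\rH^{i}(\cM, \cU_{x} \otimes \cU_{y}^{*}) \cong
	\begin{cases}
		\CC & \text{if $x = y$ and $i \in \{0, 1\}$,}\\
		0 & \text{otherwise.}
	\end{cases}
\]
\end{proposition}

\begin{proof}
The line bundle $Q$ is $\cO(1)$ on the fibers of $\pi$ and $\cO(-1)$ on the fibers of $\psi$, all of which are $\PP^{r-1}$. Hence $R\pi_{*}Q = \cU_{x}$ and $R\psi_{*}Q = 0$. By the projection formula,
\[
	\rH^{i}(\cM, \cU_{x} \otimes \cU_{y}^{*}) \cong \rH^{i}(\cP, Q \otimes \pi^{*}\cU_{y}^{*}),
\]
and $Q \otimes \psi^{*}V$ is acyclic for every vector bundle $V$ on $\cM'$. If $y \ne x$, then $\pi^{*}\cU_{y}^{*} \cong \psi^{*}(\cU'_{y})^{*}$ and we are done.

For $y = x$, dualize \eqref{eqn:fourterm} and tensor it with $Q$. The result breaks into two exact sequences
\[
	0 \to \cO \to Q \otimes \pi^{*}\cU_{x}^{*} \to C \to 0, \qquad
	0 \to C \to Q \otimes \psi^{*}(\cU'_{x})^{*} \to \cO \to 0.
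\]
By Corollary \ref{cor:restriction}, $\rH^{*}(\cP, \cO) = \rH^{*}(\cM, \cO)$ is $\CC$, placed in degree zero. The middle term of the second sequence is acyclic, so $\rH^{*}(\cP, C)$ is $\CC$, placed in degree one. The first sequence now gives the assertion.
\end{proof}

This completes the proof of Theorem \ref{thm:embedding}.

\begin{remark}
The case $x = y$ recovers the computation of the cohomology of $\cE_{x} \otimes \cE_{x}^{*}$ in \cite{NR75} and \cite[Section 3]{BM19}. The only numerical input in the whole argument is the inequality $c_{n} \ge 2$, which is why small genus needs no separate treatment.
\end{remark}

\section{Semiample vector bundles}\label{sec:nef}

This section proves Theorem \ref{thm:nef} and is independent of the previous three. Let $b$ be the integer such that $\ell d - rb = 1$.

\subsection{Determinants and slopes}

Let $Y$ be a smooth projective curve of genus at least two, $W$ a coherent sheaf on $Y$, and $\cV$ a vector bundle on $Y \times T$ for a variety $T$. With $p$ and $q$ the projections to $Y$ and $T$, set
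\[
	\Det(\cV, W) = (\det Rq_{*}(\cV \otimes p^{*}W))^{-1} \in \Pic(T).
\]
It is multiplicative in exact sequences in each variable.

\begin{theorem}[{\cite{DN89}; see also \cite[Proposition 2.1]{Nar17}}]\label{thm:DN}
Let $\rM_{Y}$ be the projective moduli space of semistable bundles $E$ on $Y$ with rank $r$ and a fixed determinant of any degree, and let $\Theta_{Y}$ be the ample generator of its Picard group. Let $W$ be a nonzero bundle of the least possible rank with $\chi(E \otimes W) = 0$. If $f : T \to \rM_{Y}$ is induced by a family $\cV$, then $f^{*}\Theta_{Y} \cong \Det(\cV, W)$.
\end{theorem}

For $\rM(r, L)$ such a bundle has rank $r$. We fix one and call it $W_{0}$.

\begin{lemma}\label{lem:det}
For a coherent sheaf $W$ on $X$ and any $E \in \rM(r, L)$,
\[
	\Det(\cE, W)^{r} \cong \Theta^{\rk W - \ell \chi(E \otimes W)}.
\]
\end{lemma}

\begin{proof}
Both sides define homomorphisms $K_{0}(X) \to \Pic(\rM(r, L)) \cong \ZZ$. They agree on $W_{0}$ by Theorem \ref{thm:DN}, and on skyscraper sheaves by the normalization of $\cE$. These classes span $K_{0}(X) \otimes \QQ$.
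\end{proof}

\begin{lemma}\label{lem:gap}
We have $b/\ell < d/r < (d-b)/(r-\ell)$, and no bundle of rank less than $r$ has slope strictly between $b/\ell$ and $(d-b)/(r-\ell)$.
\end{lemma}

\begin{proof}
The inequalities follow from $\ell d - rb = 1$. If $k/s$ lies strictly between the two bounds and $s > 0$, then
\[
	s = \ell\big((d-b)s - (r-\ell)k\big) + (r-\ell)(\ell k - bs) \ge \ell + (r - \ell) = r. \qedhere
\]
\end{proof}

\subsection{Hecke modification on a cyclic cover}

Adjoin to $\CC(X)$ an $\ell$-th root of a rational function with a simple zero at $x$. This gives a cyclic Galois cover $\phi : Y \to X$ of smooth projective curves, of degree $\ell$, with a single point $\tilde{x}$ over $x$. For a point $(E, E_{x} \to Q)$ of $\PP(\cE_{x})$, let
\[
	K = \ker\big(\phi^{*}E \to (\phi^{*}E)_{\tilde{x}} = E_{x} \to Q\big).
\]
Its determinant $(\phi^{*}L)(-\tilde{x})$ has degree $\ell d - 1 = rb$, so $\mu(K) = b$.

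\begin{lemma}\label{lem:semistable}
The bundle $K$ is semistable.
\end{lemma}

\begin{proof}
Suppose that its maximal destabilizing subbundle $F'$ has $\mu(F') > b$, so that $\rk F' < r$. The Galois group fixes $\tilde{x}$ and acts trivially on $(\phi^{*}E)_{\tilde{x}}$. So it preserves $K$ and, by uniqueness, $F'$. By Galois descent at the generic point, there is a subbundle $F \subset E$ such that $\phi^{*}F$ is the saturation of $F'$ in $\phi^{*}E$. Then $b < \mu(F') \le \ell\mu(F)$, while $\mu(F) < d/r$ because $E$ is stable. This contradicts Lemma \ref{lem:gap}.
\end{proof}

\begin{proposition}\label{prop:semiample}
The bundle $\cE_{x}$ is semiample.
\end{proposition}

\begin{proof}
Let $\pi : \PP(\cE_{x}) \to \rM(r, L)$ be the projection. The bundles $K$ form a family $\cK$ on $Y \times \PP(\cE_{x})$, defined by
\[
	0 \to \cK \to (\phi \times \pi)^{*}\cE \to \cO_{\tilde{x}} \boxtimes \cO_{\PP(\cE_{x})}(1) \to 0.
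\]
By Lemma \ref{lem:semistable}, it induces a morphism $f : \PP(\cE_{x}) \to \rM_{Y}$. Since $\mu(K)$ is an integer, there is a line bundle $A$ on $Y$ with $\chi(K \otimes A) = 0$. Theorem \ref{thm:DN}, the exact sequence and the projection formula give
\[
	f^{*}\Theta_{Y} \cong \Det(\cK, A) \cong \pi^{*}\Det(\cE, \phi_{*}A) \otimes \cO_{\PP(\cE_{x})}(1).
\]
Here $\rk \phi_{*}A = \ell$ and $\chi(E \otimes \phi_{*}A) = \chi(K \otimes A) + 1 = 1$, so $\Det(\cE, \phi_{*}A)$ is trivial by Lemma \ref{lem:det}. Thus $\cO_{\PP(\cE_{x})}(1)$ is the pull-back of the ample bundle $\Theta_{Y}$.
\end{proof}

\subsection{Failure of ampleness}

As in \cite{LM21}, we test ampleness on a line of extensions, a construction due to Ramanan (\cite[Section 2]{Ram73}).

\begin{lemma}\label{lem:line}
There is a morphism $f : \PP^{1} \to \rM(r, L)$ with $\deg f^{*}\Theta = 1$.
\end{lemma}

\begin{proof}
Choose stable bundles $F$ and $G$ of ranks $\ell$ and $r - \ell$ and degrees $b$ and $d-b$, such that $\det F \otimes \det G \cong L$. We claim that every non-split extension $0 \to F \to E \to G \to 0$ is stable. Otherwise $E$ has a stable subbundle $H$ of smaller rank with $\mu(H) \ge d/r$. By Lemma \ref{lem:gap}, $\mu(H) \ge \mu(G) > \mu(F)$. So $H \not\subset F$, and the nonzero map $H \to G$ is an isomorphism by stability. This splits the extension, a contradiction.

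By Riemann-Roch, $\dim \Ext^{1}(G, F) \ge \ell(r-\ell)(g-1) + 1 \ge 2$. Two independent classes define an extension
\[
	0 \to F \boxtimes \cO(1) \to \cV \to G \boxtimes \cO \to 0
\]
on $X \times \PP^{1}$ that splits over no point of $\PP^{1}$, hence a morphism $f$. By Theorem \ref{thm:DN}, $\deg f^{*}\Theta = -\chi(F \otimes W_{0}) = \ell d - rb = 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nef}]
The bundle $\cE_{x}$ is semiample by Proposition \ref{prop:semiample}. Its pull-back by the finite morphism of Lemma \ref{lem:line} has rank $r$ and degree $\ell < r$ on $\PP^{1}$, so $\cE_{x}$ is not ample.

Dualizing identifies $\rM(r, L)$ with $\rM(r, L^{*})$. Under this identification $\cE^{*} \otimes \Theta$ is a Poincar\'e bundle, and it is normalized because $\det(\cE_{x}^{*} \otimes \Theta) \cong \Theta^{r-\ell}$ and $(r-\ell)(-d) \equiv 1 \bmod r$. The first paragraph, applied to $L^{*}$, gives the assertion for $\cE_{x}^{*} \otimes \Theta$.
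\end{proof}

\end{document}
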